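\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

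\begin{document}
\title[Classification of index theorems]{Microlocal residues and the classification of index theorems for foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the index theorems for one-dimensional holomorphic foliations tangent to a subvariety. For a class of subvarieties that contains all those with isolated singularities or normal crossings, every index theorem is a combination of residue formulas on conormal flag varieties. In particular, the Baum--Bott formulas are the only ones when the subvariety is empty. For any holonomic subvariety, the integer-valued indices are exactly the intersection numbers with characteristic cycles. We also construct an index theorem of a new kind, which is not microlocal.
\end{abstract}
\maketitle

\section{introduction}

Let $M$ be a connected complex projective manifold of dimension $n\geq 2$, and let $X\subsetneq M$ be a closed algebraic subset, possibly empty. Write $\Theta$ for the sheaf of holomorphic vector fields tangent to $X$. In this paper a \emph{foliation} $\cF$ with tangent bundle $L$ is a section of $\Theta\otimes L^\vee$ that has finitely many zeros as a section of $TM\otimes L^\vee$. The theorems of Baum--Bott \cite{BB}, Camacho--Sad \cite{CS} and Lehmann--Suwa \cite{LS}, and the formulas for the GSV and Schwartz indices \cite{GSV,Suwa}, all have the shape
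\begin{equation}\label{eq:shape}
\sum_{p\in\Sing(\cF)}\rho(\cF,p)=\text{a number depending only on }L,
\end{equation}
where $\rho$ is a local invariant. See \cite{CoSe} for a survey.

Liao and Zhang \cite{LZ} recently unified several of these formulas. They expressed the Schwartz, GSV and logarithmic indices, under suitable hypotheses, through intersection numbers with characteristic cycles, and they showed how constructible functions produce identities \eqref{eq:shape}. They also pointed out that the Camacho--Sad index, not being an integer, escapes their construction. This raises two questions. Is there a microlocal construction that covers the complex-valued indices too? And what are \emph{all} the identities of the form \eqref{eq:shape}?

To make the second question precise, call a finite composition of time-$t$ maps of local sections of $\Theta$ a \emph{flow}. Let $\Theta_p^0\subset\Theta_p$ consist of the germs vanishing at $p$, and put $J^m_p=\Theta^0_p/\fm_p^m\Theta_p$.

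\begin{defi}\label{def:index}
An \emph{index} assigns a number $\rho(v,p)\in\CC$ to each germ $v\in\Theta_p$ with an isolated zero at $p$, subject to three conditions.
\begin{enumerate}
\item[(I1)] It is unchanged by flows and by multiplying $v$ by a unit.
\item[(I2)] For each $(v,p)$ there is an $m$ such that $\rho(v+w,p)=\rho(v,p)$ for all $w\in\fm_p^m\Theta_p$.
\item[(I3)] For each $p$ there are an $m$ and a nonempty Zariski open subset of $J_p^m$ on which the zero is isolated and $\rho$ is a holomorphic function of the jet.
\end{enumerate}
We say that $\rho$ \emph{satisfies an index theorem} if, for some ample line bundle $H$ and infinitely many $k>0$, the sum in \eqref{eq:shape} is the same for all foliations with $L=H^{-k}$.
\end{defi}

We do not assume that $\rho$ obeys a law of conservation of number, that it depends on eigenvalues, or that the sum is a Chern number.

We first construct a supply of indices. Let $\pi\colon\Fl_l\to M$ be the bundle of flags $E_1\subset\dots\subset E_l\subset T_p^*M$ with $\dim E_i=i$, and let $x_i$ be the first Chern class of $\cL_i=(E_i/E_{i-1})^\vee$. A \emph{conormal flag variety} is an irreducible closed subvariety $Z\subset\Fl_l$ such that, for every local section $v$ of $\Theta$, the space $E_l$ annihilates $v$ along $Z$ and the natural lift of $v$ is tangent to $Z$. Examples are $M$ itself and, for $l=1$, the projectivized conormal space $\PP T^*_VM$ of any irreducible subvariety $V\ne M$ preserved by flows. Let $\psi$ be a homogeneous polynomial of degree $\dim Z$ in $x_1,\dots,x_l,c_1,\dots,c_n$, where $\deg c_j=j$. In \S\ref{sec:res} we attach to $(Z,\psi)$ a \emph{microlocal residue} $\Res_{Z,\psi}(v,p)$, which vanishes for $p\notin\pi(Z)$.

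\begin{theo}\label{thm:A}
For arbitrary $X$ and every foliation $\cF$,
\[
\int_Z\psi\big(x_1,\dots,x_l,c_1(TM-L),\dots,c_n(TM-L)\big)=\sum_{p\in\Sing(\cF)}\Res_{Z,\psi}(\cF,p).
\]
\end{theo}

For instance, the Camacho--Sad index is, up to sign, the residue of $x_1$ on the characteristic cycle of nearby cycles (Proposition \ref{prop:CS}). This is the cycle that gives the GSV index in \cite{LZ}.

Our main result is the converse. We assume that $X$ is holonomic in the sense of Saito, so that general foliations of large degree have isolated singularities. We also assume that $X$ is \emph{toral}. This is a condition on the transversal slices of the strata of positive dimension (see \S\ref{sec:prelim}). Both assumptions hold for all $X$ with isolated singularities, in any codimension, and for normal crossing divisors and hyperplane arrangements. To each stratum $S$ we attach a finite-dimensional space $\cP_S$ of invariant polynomials of degree $\dim S$.

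\begin{theo}\label{thm:B}
Let $X$ be holonomic and toral. An index satisfies an index theorem if and only if it is a linear combination of microlocal residues. These indices form a vector space of dimension $\sum_S\dim\cP_S$.
\end{theo}

So an identity \eqref{eq:shape} that holds for infinitely many powers of one ample bundle holds for every $L$, and its right side is a combination of Chern numbers. Let $\mathrm{p}(j)$ be the number of partitions of $j$.

\begin{coro}\label{cor:list}
\begin{enumerate}
\item If $X=\emptyset$, the Baum--Bott formulas are the only index theorems.
\item Let $X$ be a hypersurface with $a$ irreducible components $X_i$ and finitely many, say $b$, singular points. The indices satisfying an index theorem form a space of dimension $\mathrm p(n)+a\sum_{j<n}\mathrm p(j)+b$. It is spanned by the Baum--Bott residues, the residues on the $\PP T^*_{X_i}M$, and the indicator functions of the singular points.
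\item If moreover $n=2$, a basis consists of the Poincar\'e--Hopf index, the Baum--Bott index, the GSV and Camacho--Sad indices of each $X_i$, and those indicator functions.
\end{enumerate}
\end{coro}

The next theorem needs no torality, and it determines the exact scope of the method of \cite{LZ}. For a constructible function $\gamma$ that is constant on strata, write $\Ind_\gamma(v,p)=\sharp_p(\mathrm{CC}(\gamma)\cdot[\sigma_v])$, where $\sigma_v$ is the section of $T^*M$ dual to $v$ under a Hermitian metric.

\begin{theo}\label{thm:C}
Let $X$ be holonomic. The map $\gamma\mapsto\Ind_\gamma$ is a bijection from the integer-valued functions constant on strata to the integer-valued indices that satisfy an index theorem.
\end{theo}

Torality cannot be dropped from Theorem \ref{thm:B}. In \S\ref{sec:exotic} we construct an index theorem that is not microlocal, along a curve of singularities whose slice is not quasi-homogeneous. We do not classify the complex-valued indices in the non-toral case.

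\begin{rema}
The proof of Theorem \ref{thm:A} is Bott's localization argument \cite{Bott,BB}. Lehmann and Suwa \cite{LS} applied that argument to invariant local complete intersections, and Brasselet and Suwa \cite{BS} applied it on Nash modifications. Comparing two indices by deforming to general singularities is also a known device; see \cite{GM}. The closest predecessors of Theorem \ref{thm:B} that we know concern $\PP^2$. Lins Neto and Pereira \cite{LP} showed that the Baum--Bott indices of a general foliation of given degree satisfy only one relation. Kudryashov and Ram\'irez \cite{KR} found an additional relation among the spectra of a quadratic vector field and proved that it is not an index theorem.
\end{rema}

\section{Preliminary}\label{sec:prelim}

\subsection{Holonomic subvarieties}
Let $\Theta(p)\subset T_pM$ be the space of values of $\Theta_p$. We call $X$ \emph{holonomic} if $\{p:\dim\Theta(p)\leq s\}$ has dimension at most $s$ for every $s$; compare \cite{Saito}. The \emph{strata} are then the connected components of the sets $\{p:\dim\Theta(p)=s\}$. They are finitely many smooth algebraic varieties, and flows act transitively on each of them.

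Let $S$ be a stratum of dimension $s$, let $p\in S$, and put $r=n-s$. The flow-box theorem gives coordinates $(z,y)\in\CC^s\times\CC^r$ at $p$ in which
\begin{equation}\label{eq:product}
X=\CC^s\times Y,\qquad S=\{y=0\},\qquad \Theta=\bigoplus_i\cO\,\partial_{z_i}\oplus\cO\cdot\Theta_Y .
\end{equation}
Here $\Theta_Y$ is the module of germs at $0\in\CC^r$ tangent to the \emph{slice} $Y$, and all its elements vanish at $0$. Translations in $z$ are flows. In particular the spaces $J_p^m$ form a holomorphic vector bundle $J^m_S$ over $S$.

For $v\in\Theta_p^0$, the linear part $Dv(p)$ induces endomorphisms $\alpha_v$ of $T_pS$ and $\beta_v$ of $N_p=T_pM/T_pS$. The pairs $(\alpha_v,\beta_v)$ fill out a Lie algebra $\gl(T_pS)\times\fg_p$. As $p$ varies, the $\fg_p$ form an algebraic subbundle of $\operatorname{End}N$.

\begin{defi}
Let $\cP_S$ be the space of homogeneous polynomials of degree $s$ on $\gl(T_pS)\times\fg_p$ that are invariant under all flows fixing $p$.
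\end{defi}

These flows include the ones that move $p$ around loops in $S$. If $s=0$, then $\cP_S=\CC$.

\subsection{Toral slices}
\begin{defi}
A holonomic $X$ is \emph{toral} if, for each stratum with $s>0$, the coordinates $y$ can be chosen so that some torus $T$ of diagonal matrices preserves $Y$, and every $T$-invariant element of $\Theta_Y$ lies in $\ft=\operatorname{Lie}T$.
\end{defi}

\begin{exam}
The condition holds if $Y$ is a cone with reductive linear symmetry group. Indeed a maximal torus contains the scalars, so invariant fields are linear, and they centralize the torus. This covers smooth points of $X$, normal crossings and hyperplane arrangements. The condition also holds for singular quasi-homogeneous plane curves other than the node. For these, $\Theta_Y$ is generated by the Euler field and a Hamiltonian field of positive weight. Isolated singular points are strata with $s=0$, so they impose no condition.
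\end{exam}

Let $\widetilde T=(\CC^*)^s\times T$, acting diagonally on $(z,y)$, with Lie algebra $\tilde\ft$.

\begin{lemm}\label{lem:toral}
Let $X$ be toral, $s>0$ and $m\geq2$.
\begin{enumerate}
\item Let $\fk$ be the kernel of the homomorphism of Lie algebras $J_p^m\to\gl(T_pS)\times\fg_p$. For general $j\in J^m_p$, the map $\operatorname{ad}j$ is invertible on $\fk$.
\item $\fg_p$ is the Lie algebra of a connected algebraic group $G\subset GL(N_p)$ with maximal torus $T$, and $G\cdot\ft$ is dense in $\fg_p$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $r>0$, then $\Theta_Y\neq0$, so there is a nonzero $\xi\in\ft$. For a $T$-invariant function $g(y)$ we have $g\xi\in\ft$, so $g$ is constant. By \eqref{eq:product}, the $\widetilde T$-invariant elements of $\Theta_p$ therefore form $\tilde\ft$. Averaging over the compact torus gives the same description of the invariants in $J_p^m$ and in $\gl(T_pS)\times\fg_p$.

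Thus $\fk$ has no zero weight, and a general element of $\tilde\ft$ acts invertibly on it. Invertibility is a Zariski open condition on $j$, which proves (1).

The algebra $\fg_p$ is spanned by $\ft$ and by vectors of nonzero weight, which are nilpotent matrices. Hence it is algebraic \cite[\S7]{Borel}. For general $\xi\in\ft$ we have $\fg_p=\ft\oplus[\fg_p,\xi]$, and the rest of (2) follows.
\end{proof}

\section{Microlocal residues}\label{sec:res}

In this section $X$ is arbitrary. Fix $(Z,\psi)$ and put $d=\dim Z$.

Let $v$ be a local generator of a foliation. Its lift $\tilde v$ to $\Fl_l$ is tangent to $Z$, and the Lie derivative $\operatorname{Lie}_v$ acts on the bundles $\cL_i$ and $TM/L$. For a unit $u$ and a covector $\eta$ we have $\operatorname{Lie}_{uv}\eta=u\operatorname{Lie}_v\eta+\eta(v)\,du$, and $\eta(v)=0$ for $\eta\in E_l$ along $Z$. So over $M\setminus\Sing(\cF)$ we obtain a nonsingular foliation of $Z_{\mathrm{reg}}$, together with holomorphic partial connections on $\cL_i$ and $\pi^*(TM/L)$. None of these depends on the generator.

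Consider connections $\nabla^T,\nabla^L,\nabla^i$ of type $(1,0)$ on $TM,L,\cL_i$. Call them \emph{admissible} over an open subset of $M\setminus\Sing(\cF)$ if there:
\begin{itemize}
\item $\nabla^T$ preserves $L$ and induces $\nabla^L$ on it;
\item the induced connection on $TM/L$, and the $\nabla^i$ along $Z_{\mathrm{reg}}$, extend the partial connections.
\end{itemize}
This is a convex condition. It can be met locally as follows. Let $\nabla^0$ be the flat connection of a chart, and let $\nabla^{i,0}$ be any connection of type $(1,0)$ on $\cL_i$. Let $\sigma$ be a smooth $(1,0)$-form with $\sigma(v)=1$ on the support of a cut-off function $\chi$. Declare the frame $v$ of $L$ parallel, and put
\begin{equation}\label{eq:conn}
\begin{aligned}
\nabla^T_wy&=\nabla^0_wy-\chi\big(\sigma(w)\nabla^0_yv+\sigma(y)\nabla^0_wv-\sigma(w)\sigma(y)\nabla^0_vv\big),\\
\nabla^i&=\nabla^{i,0}-\pi^*(\chi\sigma)\,\big(\nabla^{i,0}_{\tilde v}-\operatorname{Lie}_v\big).
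\end{aligned}
\end{equation}
Where $\chi=1$ we have $\nabla^Tv=0$, $\nabla^T_v=\operatorname{Lie}_v$ and $\nabla^i_{\tilde v}=\operatorname{Lie}_v$. So these connections are admissible there.

Let $\Psi$ be the form obtained by substituting the forms $c_1(\nabla^i)$ and $c(\nabla^T)/c(\nabla^L)$ into $\psi$. It vanishes on $Z_{\mathrm{reg}}$ wherever the connections are admissible. Indeed, take local holomorphic frames of $\cL_i$ and $\pi^*(TM/L)$ that are parallel along the leaves. In these frames the connection and curvature forms lie in the ideal generated by the differentials of $d-1$ local first integrals, and the $d$-th power of this ideal is zero. The same argument shows that the transgression form between two admissible choices vanishes.

\begin{defi}
Let $\Omega$ be a ball in which $p$ is the only zero of $v$. Choose connections that are admissible outside a compact subset of $\Omega$, and put
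\[
\Res_{Z,\psi}(v,p)=\int_{Z\cap\pi^{-1}(\Omega)}\Psi .
\]
\end{defi}

By Stokes' theorem on analytic sets, this number does not depend on the choices. It satisfies (I1) by construction. If $Z=M$ it is the Baum--Bott residue. If $Z$ is a point and $\psi=1$, it is the indicator function of that point.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Use a partition of unity to choose global connections that are admissible outside small balls around the singular points. Then integrate $\Psi$ over $Z$.
\end{proof}

\begin{prop}\label{prop:cons}
Let $v\in\Theta_p$ have an isolated zero of multiplicity $\mu$.
\begin{enumerate}
\item If $v_t$ is a holomorphic deformation of $v$ in $\Theta$, then the sum of the residues at the zeros of $v_t$ near $p$ is holomorphic in $t$.
\item $\Res_{Z,\psi}(v,p)$ depends only on the class of $v$ in $J^m_p$, for some $m$ depending only on $\mu$ and $d$.
\end{enumerate}
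\end{prop}

\begin{proof}
(1) Use \eqref{eq:conn} for $v_t$, with a fixed $\chi$ and the form $\sigma/\sigma(v_t)$. The integral of $\Psi$ over the ball is the sum in question, and the integrand is holomorphic in $t$.

(2) Near $p$ we have $|v|\geq C\operatorname{dist}(\cdot,p)^\mu$. Let $v'-v\in\fm_p^m\Theta_p$ with $m>\mu$. Work in a ball of radius $\epsilon$ with a rescaled cut-off. Use $\sigma=|v|^{-2}\langle\cdot,v\rangle$ for $v$, and $\sigma/\sigma(v')$ for $v'$. The two sets of connection forms and their first derivatives are $O(\epsilon^{-N})$ and differ by $O(\epsilon^{m-N})$, where $N$ depends only on $\mu$. The volume of $Z$ over the ball is bounded, so the two residues differ by $O(\epsilon^{m-2Nd})$. For $m>2Nd$ they are therefore equal.
\end{proof}

\begin{prop}\label{prop:CS}
Let $n=2$, and let $X$ be a curve with local equation $f$ at $p$. Let $\Psi_f$ be the constructible function of nearby cycles. Then the Camacho--Sad index of $v$ along $X$ at $p$ is the residue of $x_1$ on the projectivization of $-\mathrm{CC}(\Psi_f)$.
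\end{prop}

\begin{proof}
Write $v(f)=hf$, and let $d\tau$ be the form on $X\setminus\{p\}$ with $d\tau(v)=1$. The Camacho--Sad index is $\frac1{2\pi i}\oint h\,d\tau$, taken over the link \cite{Suwa}.

On a branch with parameter $t$, write $df=t^e\eta$, where $\eta$ is a frame of $E_1$. Then $\operatorname{Lie}_v\eta=(h-e\,v(t)/t)\eta$. By Stokes' theorem, this branch contributes $\frac1{2\pi i}\oint h\,d\tau-e$ to the residue on $\PP T^*_XM$.

Let $\mu_X$ and $m_X$ be the Milnor number and the multiplicity of $X$ at $p$. By Teissier's lemma \cite{Tei}, the sum of the numbers $e$ over the branches is $\mu_X+m_X-1$. The residue of $x_1$ on $\PP T_p^*M$ is $1$. Finally $\Psi_f=\Eu_X-(\mu_X+m_X-1)\mathbf 1_p$, so
\[
-\mathrm{CC}(\Psi_f)=T^*_XM+(\mu_X+m_X-1)\,T_p^*M.\qedhere
\]
\end{proof}

\section{General singularities}\label{sec:general}

From now on $X$ is holonomic.

\subsection{Stable zeros}
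For a stratum $S$ of dimension $s$, consider the Grassmannian of rank $s$ quotients of $\Theta$. Let $\nu_S\colon\widehat S\to\overline S$ be the closure in it of the section $p\mapsto(\Theta_p\to T_pS)$. A local section $v$ of $\Theta$ induces a section $\hat v$ of the tautological quotient bundle on $\widehat S$. Over $S$ this section is $v|_S$.

Call a zero $q\in S'$ of $v$ \emph{stable} if $\alpha_v$ is invertible and, for each stratum $S\neq S'$, the section $\hat v$ has no zero on $\nu_S^{-1}(q)$.

\begin{lemm}\label{lem:stable}
Stability is a nonempty Zariski open condition on $J_q^2$, invariant under flows and units. A stable zero is isolated. A small deformation of $v$ in $\Theta$ has exactly one zero near $q$; this zero lies on $S'$ and varies holomorphically.
\end{lemm}

\begin{proof}
Everything except nonemptiness follows from the properness of the $\nu_S$ and the implicit function theorem on $S'$.

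Let $q\in\overline S\setminus S$, and put $s'=\dim S'$. Translations along $S'$ lift to $\widehat S$, so $\dim\nu_S^{-1}(q)<s-s'$. The subspace $\Theta_q^0$ has codimension $s'$ in $\Theta_q$. Hence vanishing of $\hat v$ at a given point of $\nu_S^{-1}(q)$ imposes at least $s-s'$ linear conditions on $v\in\Theta_q^0$. So for general $v$ there is no such zero. Clearly $\alpha_v$ is invertible for general $v$.
\end{proof}

\begin{lemm}\label{lem:areindices}
The microlocal residues and the functions $\Ind_\gamma$ are indices, and they satisfy \eqref{eq:shape} for all $L$. The function $\Ind_{\Eu_{\overline S}}$ vanishes off $\overline S$ and equals $1$ at the stable zeros on $S$.
\end{lemm}

\begin{proof}
For residues, only (I3) remains to be checked. The stable jets of multiplicity at most $\mu$ form a Zariski open set, which is nonempty for large $\mu$. On this set (I3) follows from Proposition \ref{prop:cons} and Lemma \ref{lem:stable}.

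The functions $\Eu_{\overline S}$ form a basis of the functions constant on strata. Let $\mathcal T$ be the tautological bundle on the Nash blowup of $\overline S$. By \cite[\S3]{LZ}, $\Ind_{\Eu_{\overline S}}(v,p)$ is the local obstruction to extending the lift of $v$ as a nowhere zero section of $\mathcal T$. Homotopy invariance of this obstruction gives (I1) and (I2). It also shows that the index is constant on the stable germs at $p$, which gives (I3). The sum over $\Sing(\cF)$ is the degree of $c_s(\mathcal T\otimes L^\vee)$. At a stable zero on $S$, the obstruction is the Poincar\'e--Hopf index of a nondegenerate zero of $v|_S$, which is $1$.
\end{proof}

\subsection{Foliations with one prescribed singularity}
Fix an index $\rho$. For each stratum $S$, choose a point of $S$ and an open set of jets as in (I3), with a common $m\geq2$. Intersect this set with the stable jets, and saturate it under flows and units. We obtain an open set $U_S\subset J_S^m$. In the coordinates \eqref{eq:product} it is the product of a ball with a nonempty Zariski open set $U_p\subset J_p^m$, and $\rho$ is holomorphic on it. A zero whose jet lies in some $U_S$ will be called \emph{general}. We may shrink the sets $U_S$ whenever convenient.

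Put $V=H^0(M,\Theta\otimes H^k)$. Using a local frame of $H$, we regard elements of $V$ locally as vector fields. Let $V_p$ be the subspace of sections vanishing at $p$.

\begin{lemm}\label{lem:bertini}
Given $m'$, the following hold for all large $k$.
\begin{enumerate}
\item Almost every element of $V$, and almost every element of $V_p$, has finitely many zeros, all of them general.
\item Every class in $\Theta_p/\fm_p^{m'}\Theta_p$ is represented by an element of $V$ that has finitely many zeros, all of them general except possibly $p$.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume $m'\geq m$. Some twist of $\Theta$ is globally generated, and high powers of $H$ separate jets. So for large $k$ the map
\[
V\to\Theta_p/\fm_p^{m'}\Theta_p\oplus\Theta_q/\fm_q^{m}\Theta_q
\]
is surjective for all $p\neq q$.

Let $V'\subset V$ be the affine space of sections with a given class at $p$. For a stratum $S$, the set
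\[
\{(v,q)\in V'\times(S\setminus\{p\}):v(q)=0\}
\]
is a manifold of dimension $\dim V'$, and it maps submersively to $J_S^m$. The pairs whose jet lies outside $U_S$ form a nowhere dense analytic subset. The image of this subset in $V'$ has measure zero. Thus for almost every $v\in V'$, all zeros other than $p$ are general, hence isolated. The zero set is algebraic, so it is finite. This proves (2), and (1) follows by letting the class vary.
\end{proof}

\begin{prop}\label{prop:vanish}
An index that satisfies an index theorem and vanishes at general zeros is identically zero.
\end{prop}

\begin{proof}
By Lemma \ref{lem:bertini}(1), the sum \eqref{eq:shape} is zero for all large $k$ for which it is constant. Given $(v,p)$, choose $m'$ as in (I2), and apply Lemma \ref{lem:bertini}(2) to the class of $v$. The only term that can contribute to the sum is $\rho(v,p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
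An integer-valued index is constant on each connected set $U_S$. By Lemma \ref{lem:areindices}, the matrix of the values of the indices $\Ind_{\Eu_{\overline S}}$ on the sets $U_{S'}$ is integral and unitriangular. So there is a unique $\gamma$ such that $\rho-\Ind_\gamma$ vanishes at general zeros. Now apply Proposition \ref{prop:vanish}.
\end{proof}

\section{Classification of global index formulas}\label{sec:class}

In this section $X$ is holonomic and toral. Fix a stratum $S$ of dimension $s$ and a point $p\in S$. We show that the leading term of an index along $S$ is a polynomial, and then that every polynomial occurs.

\begin{prop}\label{prop:symbol}
Suppose that $\rho$ satisfies an index theorem and vanishes at the general zeros on all strata of dimension greater than $s$. Then there is a $P\in\cP_S$ such that, at general zeros at $p$,
\[
\rho(v,p)=\frac{P(\alpha_v,\beta_v)}{\det\alpha_v}.
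\]
\end{prop}

\begin{proof}
Let $f$ be the function induced by $\rho$ on $U_p$. Choose $k$ such that Lemma \ref{lem:bertini} holds with $m'=\max(m,5)$ and the sum \eqref{eq:shape} has a constant value $C$.

\smallskip
\emph{Step 1: conservation of number.} Let $v_0\in V_p$ have finitely many zeros, and suppose that its zeros $q_1,\dots,q_N$ other than $p$ are general. Take a small ball $\Omega$ around $p$ that meets only $S$ and strata of larger dimension. By Lemma \ref{lem:stable}, for $v$ near $v_0$ the zeros of $v$ outside $\Omega$ are general zeros $q_i(v)$ that vary holomorphically. Therefore
\[
\Phi(v)=C-\sum_i\rho(v,q_i(v))
\]
is holomorphic near $v_0$. If all zeros of $v$ are general, then those in $\Omega\setminus S$ contribute nothing, and
\begin{equation}\label{eq:local}
\sum_{q\in S\cap\Omega,\ v(q)=0}\rho(v,q)=\Phi(v).
\end{equation}

\emph{Step 2: $f$ extends holomorphically to $\{\det\alpha\neq0\}\subset J_p^m$.} Let $j_0$ be a jet with $\det\alpha\ne0$. Represent it by some $v_0$ as in Lemma \ref{lem:bertini}(2). For $v\in V_p$ near $v_0$, the only zero on $S\cap\Omega$ is $p$. By \eqref{eq:local}, the value of $f$ at the jet of $v$ equals $\Phi(v)$ for almost all such $v$. The map $V_p\to J_p^m$ is a linear surjection, so $f$ extends across $j_0$.

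The extension is homogeneous of degree zero and invariant under the flows fixing $p$. If $s=0$, it is defined on all of $J_p^m$, so it is constant and we are done. From now on let $s>0$.

\smallskip
\emph{Step 3: $f$ depends only on $(\alpha,\beta)$.} Invariance under flows gives $df_j([w,j])=0$ for all $w\in J_p^m$. By Lemma \ref{lem:toral}(1), we have $[\fk,j]=\fk$ for general $j$. Hence $df$ vanishes on $\fk$ everywhere. So $f=f(\alpha,\beta)$ is a holomorphic function on $GL(T_pS)\times\fg_p$.

We transport $f$ to the points of $S\cap\Omega$ by translation. By continuity, \eqref{eq:local} holds with $f$ in place of $\rho$ for every $v$ near $v_0$ such that the zeros of $v|_{S\cap\Omega}$ are nondegenerate.

\smallskip
\emph{Step 4: the poles are simple.} Fix $a_2,\dots,a_s\in\CC^*$, and fix $w\in\Theta_Y$ with linear part $\beta$. Put
\[
g(a)=f(\diag(a,a_2,\dots,a_s),\beta),\qquad a\in\CC^*.
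\]
We let two zeros collide. Consider the vector fields and ideals
\begin{align*}
u_{t,\tau}&=z_1(z_1-t)(1+\tau z_1)\,\partial_{z_1}+\sum_{i\geq2}a_iz_i\,\partial_{z_i}+w,\\
I_t&=\big(z_1^2(z_1-t)^2\big)+(z_2,\dots,z_s,y_1,\dots,y_r)^2 .
\end{align*}
By \eqref{eq:product}, the quotients $\Theta/I_t\Theta$ form a vector bundle over the $t$-disc. Since $\fm_p^5\subset I_0$, the space $V$ maps onto them for small $t$.

Use Lemma \ref{lem:bertini}(2) to choose $v_0\equiv u_{0,0}$ modulo $\fm_p^5\Theta_p$ whose other zeros are general. Extend it to a holomorphic family $v_{t,\tau}\in V$ with $v_{t,\tau}\equiv u_{t,\tau}$ modulo $I_t\Theta$.

The field $v_0|_S$ has a zero of multiplicity two at $p$. So for small $t\neq0$, the zeros of $v_{t,\tau}$ on $S\cap\Omega$ are exactly $p$ and $(t,0,\dots,0)$. At these two points $v_{t,\tau}$ has the same linear parts as $u_{t,\tau}$. Step 3 now gives
\[
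g(-t)+g(t+\tau t^2)=\Phi(v_{t,\tau}).
\]
The right side is holomorphic near $(0,0)$. Differentiating in $\tau$ at $\tau=0$ shows that $t^2g'(t)$ is holomorphic at $t=0$. Thus $g$ has at most a simple pole at $0$.

\smallskip
\emph{Step 5: conclusion.} The function $a_1\cdots a_s\,f(\diag(a_1,\dots,a_s),\beta)$ is holomorphic on $(\CC^*)^s\times\fg_p$ and symmetric in the $a_i$. By Step 4, its Laurent expansion contains no negative powers, so it is entire. It is homogeneous of degree $s$, hence a polynomial. Diagonalizable matrices are dense, so $P=f\det\alpha$ is a polynomial on $\gl(T_pS)\times\fg_p$. It is invariant under the flows fixing $p$, so $P\in\cP_S$.
\end{proof}

\begin{prop}\label{prop:realize}
For every $P\in\cP_S$ there is a microlocal residue that vanishes off $\overline S$ and equals $P(\alpha_v,\beta_v)/\det\alpha_v$ at general zeros at $p$.
\end{prop}

\begin{proof}
If $s=0$, take $Z=\{p\}$. Now let $s>0$. The flows fixing $p$ induce a group $\Gamma\subset GL(N_p)$, which contains and normalizes $G$. Choose a Borel subgroup $B\supset T$ of $G$, and let $W$ be the Weyl group.

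\smallskip
\emph{The variety $Z$.} Let $Q\subset\Fl_r|_S$ be the set of complete flags of $N_q^*$, for $q\in S$, whose stabilizer in $\fg_q$ has dimension at least $\dim B$. These stabilizers are solvable. So $Q$ consists of the flags whose stabilizer is a Borel subalgebra. The set $Q$ is algebraic, proper over $S$ and invariant under flows. Let $Z$ be the closure of an irreducible component of $Q$. It is a conormal flag variety lying over $\overline S$.

Each irreducible component of $Q_p$ is the bijective image of $G/B\times F$, where $F$ is an irreducible component of the variety of flags fixed by $B$. Flows trivialize $Q\to S$ locally. Hence $Z_p$ is a union of such components, say $\kappa$ of them, and $\Gamma$ permutes them transitively. Fix one of them. The torus $T$ acts on $\cL_i|_F$ by a weight $\chi_i$. The $\chi_i$ are the weights of $N_p$, so they span $\ft^*$.

\smallskip
\emph{The polynomial $\psi$.} We can write $P$ as a polynomial in the $c_j(\alpha)$ whose coefficients are $\Gamma$-invariant polynomials in $\beta$. Also $c(\alpha)=c(\alpha\oplus\beta)/c(\beta)$. So by linearity we may assume
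\[
P=\varphi\big(c(\alpha\oplus\beta)\big)\,R(\beta),
\]
with $\varphi$ and $R$ homogeneous and $R$ invariant under $\Gamma$. For a polynomial $\psi_0$ in $r$ variables, put
\[
(\mathcal D\psi_0)(b_1,\dots,b_r)=\int_F\psi_0(b_1+x_1,\dots,b_r+x_r).
\]
This is a homogeneous differential operator with constant coefficients. It is nonzero, because some linear combination of the $x_i$ is ample on $F$. Hence $\mathcal D$ is surjective on polynomials. Let $\Delta$ be the product of the weights of $T$ on the tangent space of $G/B$ at the base point. We can then choose a homogeneous $\psi_0$ with
\[
(\mathcal D\psi_0)(\chi_1,\dots,\chi_r)=R\,\Delta\quad\text{on }\ft .
\]
Put $\psi=\varphi(c)\psi_0(x)/(\kappa|W|)$. It has degree $\dim Z$.

\smallskip
\emph{The residue.} Let $v=\sum a_iz_i\partial_{z_i}+\xi$ be a general element of $\tilde\ft$. Near $p$ we have $Z=\CC^s\times Z_p$. Pull the chosen component back to $\CC^s\times G/B\times\widetilde F$, where $\widetilde F$ is a resolution of $F$. There $\tilde v$ vanishes nondegenerately along the submanifolds $\{0\}\times\{wB\}\times\widetilde F$, $w\in W$, which have trivial normal bundles. By Bott's residue formula \cite{Bott}, this component contributes
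\[
\frac{\varphi(c(Dv))}{\kappa|W|\,a_1\cdots a_s}\sum_{w\in W}\frac{(\mathcal D\psi_0)(\chi)}{\Delta}(w^{-1}\xi)=\frac{\varphi(c(Dv))\,R(\xi)}{\kappa\,a_1\cdots a_s}.
\]
Each of the other components is the image of this one under an element of $\Gamma$. After multiplying that element by an element of $G$, we may assume that it normalizes $T$ and $B$. Since $R$ is $\Gamma$-invariant, all components contribute equally. So $\Res_{Z,\psi}(v,p)=P(\alpha_v,\beta_v)/\det\alpha_v$ for these $v$.

Proposition \ref{prop:symbol} applies to $\Res_{Z,\psi}$, because this residue vanishes off $\overline S$. It yields a polynomial $P'\in\cP_S$. Deform $v$ to a general element of $\Theta_p^0$. The only nearby zero on $\overline S$ remains $p$, so Proposition \ref{prop:cons}(1) gives $P'=P$ on $\tilde\ft$. By Lemma \ref{lem:toral}(2), $P'=P$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
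Microlocal residues satisfy index theorems by Lemma \ref{lem:areindices}. Conversely, let $\rho$ satisfy an index theorem, and argue by descending induction on $s$, starting from $s=n$. Suppose that $\rho$ vanishes at the general zeros on all strata of dimension greater than $s$. For each stratum $S$ of dimension $s$, Proposition \ref{prop:symbol} gives an element of $\cP_S$. Subtract from $\rho$ the corresponding residues given by Proposition \ref{prop:realize}. By (I1), the difference vanishes at the general zeros on all strata of dimension at least $s$. After the step $s=0$, what remains is zero by Proposition \ref{prop:vanish}.

The same argument gives a filtration of the space of these indices whose graded pieces are $\bigoplus_{\dim S=s}\cP_S$. This proves the dimension formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
For the open stratum, $\cP_S$ consists of the polynomials of degree $n$ in the $c_j(\alpha)$. These are the leading terms of the Baum--Bott residues, which proves (1).

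For $S=X_i\setminus\Sing(X)$ we have $\fg_p=\CC$. The space $\cP_S$ then consists of the polynomials of degree $n-1$ in $\beta,c_1(\alpha),\dots,c_{n-1}(\alpha)$, and it has dimension $\sum_{j<n}\mathrm p(j)$. By Bott's formula, the residue of $\psi$ on $\PP T^*_{X_i}M$ has leading term $\psi(\beta,c(\alpha\oplus\beta))/\det\alpha$. So these residues realize all of $\cP_S$. The remaining strata are the singular points. This proves (2).

Let $n=2$. The GSV index of $X_i$ is of the form $\Ind_\gamma$ by \cite{LZ}, and its Camacho--Sad index is a combination of microlocal residues by Proposition \ref{prop:CS}. Their leading terms are $1$ and $\beta/\alpha$, which proves (3).
\end{proof}

\section{An index formula that is not microlocal}\label{sec:exotic}

Let $Y\subset\PP^2$ be the irreducible sextic with affine equation $y_1^5+y_2^5+y_1^3y_2^3=0$. Its only singular point is the origin $o$. Put
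\[
M=\PP^1\times\PP^2,\qquad X=\PP^1\times Y,\qquad S=\PP^1\times\{o\}.
\]
Then $X$ is holonomic, with strata $M\setminus X$, $X\setminus S$ and $S$.

The linear part of an element of $\Theta_Y$ preserves five distinct lines, so it is a scalar. If this scalar were nonzero, the field would be linearizable and $(Y,o)$ would be isomorphic to a cone. That is impossible, because its Milnor number is $16$ and its Tjurina number is $15$. So the minimal order $e$ of a nonzero element of $\Theta_Y$ is at least $2$. Let $\lambda\colon\Theta_Y\to\CC$ be a Taylor coefficient of order $e$ that is not identically zero. It vanishes on $\fm\Theta_Y$ and on $[\Theta_Y,\Theta_Y]$.

Near a point of $S$, write $v=b(z,y)\partial_z+w_z$ with $w_z\in\Theta_Y$. Define
\[
\eta_v=\frac{\lambda(w_z)}{b(z,o)}\,dz,\qquad
\rho(v,p)=\begin{cases}\operatorname{res}_p\eta_v&\text{if }p\in S,\\ 0&\text{if }p\notin S.\end{cases}
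\]

\begin{prop}
The function $\rho$ is an index, and $\sum_p\rho(\cF,p)=0$ for every foliation $\cF$. It is not a linear combination of microlocal residues.
\end{prop}

\begin{proof}
The form $\eta_v$ does not change when $v$ is multiplied by a unit or when the coordinate $z$ is changed. So a foliation defines a meromorphic $1$-form on $S$, whose poles lie in $\Sing(\cF)$. The residues of this form sum to zero. Conditions (I2) and (I3) are clear.

Let $v'=a(z,y)\partial_z+w'_z$ be another section of $\Theta$. Varying $v$ in the direction $[v',v]$ changes $b$ along $S$ by $a\partial_zb-b\partial_za$. It changes $\lambda(w_z)$ by $a\,\partial_z\lambda(w_z)-b\,\partial_z\lambda(w'_z)$. So $\eta_v$ changes by the exact form
\[
d\big(a\lambda(w_z)/b-\lambda(w'_z)\big).
\]
This proves invariance under flows.

Suppose that $\rho$ is a combination of residues. Each conormal flag variety lies over $M$, $X$ or $S$. The only one over $M$ is $M$ itself, and evaluating at nondegenerate zeros off $X$ shows that its polynomial is zero. The ones over $X$ are $X$ and $\PP T_X^*M$, which are birational. They combine into the residue of a single polynomial of degree two in $x_1,c_1,c_2$. Evaluating at linear fields at a smooth point of $X$ shows that this polynomial is zero too.

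Only varieties over $S$ remain. By \eqref{eq:conn}, their residues depend only on the restrictions of $v$ and $Dv$ to $S$. For $v=z\partial_z+w$ with $w\in\Theta_Y$, these restrictions do not depend on $w$. But $\rho(v,p)=\lambda(w)$, which is not constant on the fields $w$ with an isolated zero. This is a contradiction.
\end{proof}

\end{document}
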